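\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{On a quartic del Pezzo fibration and its conic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ahmadinezhad's theorem that a certain fibration of quartic del Pezzo surfaces over $\PP^1$ is a nonrational Mori fibre space with two non-trivial Sarkisov links, and has pliability at least three. One conic bundle, read off from a $2\times2$ matrix, gives the Picard group, one of the links and the nonrationality. For the other link it is enough to examine its two ends.
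\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model programme turns a uniruled threefold into a \emph{Mori fibre space}. This is a contraction $X\to Z$ from a projective variety with $\Q$-factorial terminal singularities, such that $\dim Z<\dim X$, $\rho(X/Z)=1$ and $-K_X$ is relatively ample. The outcome need not be unique, and different outcomes are joined by chains of Sarkisov links \cite{corti}. They are counted as follows.

\begin{defi}[\cite{corti-mella}]
Two Mori fibre spaces are \emph{square birational} if some birational map between them covers a birational map of the bases and is an isomorphism on generic fibres. The \emph{pliability} of $X$ is the number of square birational classes of Mori fibre spaces birational to $X$.
\end{defi}

Alexeev \cite{alexeev} showed that projection from a section transforms a del Pezzo fibration of degree $4$ into a conic bundle, and deduced a criterion for nonrationality; see also \cite{shramov}. Ahmadinezhad found a family of such fibrations that carries a further Mori fibre structure. We reprove his result.

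\begin{theorem}[\cite{Ahm17}]\label{main}
Let $\F=\Proj_{\PP^1}\big(\OO\oplus\OO(1)\oplus\OO(2)\oplus\OO(3)\oplus\OO(3)\big)$, with tautological class $M$ and fibre class $L$. Let $X=Q_1\cap Q_2$ be the smooth complete intersection of general members $Q_1\in|2M-3L|$ and $Q_2\in|2M-2L|$. Then
\begin{enumerate}[(1)]
\item $\Pic(X)\cong\Z^2$, and $X\to\PP^1$ is a Mori fibre space whose generic fibre is a del Pezzo surface of degree $4$;
\item at least two non-trivial Sarkisov links start from $X/\PP^1$: one ends at a conic bundle $V/S$, and one at a del Pezzo fibration $Y/\PP^1$ of degree $2$;
\item $X$ is not rational.
\end{enumerate}
In particular, the pliability of $X$ is at least three.
\end{theorem}

The two links are shown in the following diagram.
\[
\xymatrixcolsep{3.5pc}\xymatrixrowsep{2pc}
\xymatrix{
&&\widetilde X\ar[dl]_{\text{blow up}}\ar@{-->}[r]^{\text{flop}}&V\ar[d]^{\text{conic bundle}}\\
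Y\ar[d]_{dP_2}&X\ar@{-->}[l]_{\text{small}}\ar[d]_{dP_4}&&S\ar[dll]\\
\PP^1&\PP^1&&
}
\]

In \cite{Ahm17} each assertion has its own method. The Picard group comes from a Lefschetz type argument for a divisor that is not ample. The link to $Y$ is computed one wall at a time, with an appeal to the known lists of terminal flips. A conic bundle is then reached from $Y$ through a Kawamata blow up, a 2-ray game on a Cox ring of rank three, and the classification in \cite{Ahm12}. Nonrationality follows from an Euler characteristic computation and Alexeev's criterion.

We use none of these steps. Instead we write down the equation of $V$ and check that its discriminant is a smooth curve. The Picard group then comes from the fact that one minor is not a square, and nonrationality from the classical theory of Prym varieties of smooth curves. Finally, the models between $X$ and $Y$ turn out to be covered by open subsets of $X$ and $Y$, so no flip has to be computed.

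The passage from $X$ to $V$ is Alexeev's projection. It is also used in \cite{ABB,HT}, and links of type~I from quartic del Pezzo fibrations appear in \cite[\S8]{PS}. The threefold $Y$ and the toric varieties of Subsection~\ref{typeIV} are taken from \cite{Ahm17}, which follows \cite{BZ}. The two small resolutions of a $2\times2$ determinant, the use of a minor to detect whether conics split, and the use of adjoint curves to bound gonality are classical.

Section~\ref{initial} puts the equations of $X$ in a normal form, and Section~\ref{models} proves the theorem. The ground field is $\C$.

\section{Sarkisov links and the initial model}\label{initial}

\subsection{Links}
We need two of the four types of link in \cite{corti}. All threefolds in a link are required to be projective, $\Q$-factorial and terminal. Let $X/\PP^1$ and $X'/Z'$ be Mori fibre spaces. A link of \emph{type I} consists of an extremal divisorial contraction $\widetilde X\to X$, an extremal contraction $Z'\to\PP^1$, and a sequence of anti-flips, flops and flips $\widetilde X\dashrightarrow X'$ over $\PP^1$. If $Z'=\PP^1$, a sequence of anti-flips, flops and flips $X\dashrightarrow X'$ that does not respect the fibrations is a link of \emph{type IV} over a point.

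\subsection{Equations}
The scroll $\F$ has base coordinates $y=(y_0,y_1)$ of class $L$ and fibre coordinates $x_i$ of class $M-d_iL$, where $(d_0,\dots,d_4)=(0,1,2,3,3)$. Let $f$ and $g$ be the equations of $Q_1$ and $Q_2$. The coefficient $a_{ij}$ of $x_ix_j$ in $f$ is a form in $y$ of degree $d_i+d_j-3$. The corresponding coefficient $b_{ij}$ in $g$ has degree $d_i+d_j-2$. Forms of negative degree are zero.

Thus the terms involving $x_0$ are
\[
x_0(a_{03}x_3+a_{04}x_4)\quad\text{and}\quad x_0(b_{02}x_2+b_{03}x_3+b_{04}x_4),
\]
where $a_{03}$ and $b_{02}$ are nonzero constants. Taking the two brackets as new coordinates $x_3$ and $x_2$, we get
\begin{equation}\label{eq}
f=x_0x_3+A(x_1,x_2,x_3,x_4),\qquad g=x_0x_2+B(x_1,x_2,x_3,x_4).
\end{equation}
This substitution acts invertibly on the forms not involving $x_0$, so $A$ and $B$ are general. Note that
\[
a_{11}=0,\qquad a_{12}\text{ and }b_{11}\text{ are nonzero constants},
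\]
and that all other coefficients of $A$ and $B$ have positive degree. Setting $x_2=x_3=0$ in $A$ and $B$ leaves the binary forms
\[
A_0=a_{14}x_1x_4+a_{44}x_4^2,\qquad B_0=b_{11}x_1^2+b_{14}x_1x_4+b_{44}x_4^2.
\]
By generality their resultant, a sextic in $y$, is not identically zero.

The threefold $X$ is smooth by hypothesis, and connected because its fibres over $\PP^1$ are. By adjunction $-K_X=M-2L$. By \eqref{eq}, $X$ contains the section $C=\{x_1=x_2=x_3=x_4=0\}$.

\section{The conic bundle and the two links}\label{models}

\subsection{The conic bundle}
Let $\G$ be the scroll with coordinates $y$ and $x_1,\dots,x_4$. Eliminating $x_0$ from \eqref{eq} gives the hypersurface
\[
W=\{\det\Phi=0\}\subset\G,\qquad \Phi=\begin{pmatrix}x_3&A\\x_2&B\end{pmatrix}.
\]
Blow up $\G$ along $\{x_2=x_3=0\}$ by putting $x_2=sw$ and $x_3=tw$. The result is a $\PP^2$-bundle $P$, with fibre coordinates $(x_1:x_4:w)$, over the ruled surface $S$ with coordinates $(y_0:y_1;s:t)$. The map $(s:ty_0:ty_1)$ presents $S$ as the blow up of $\PP^2$ at a point, with exceptional curve $\sigma=\{t=0\}$. If $F$ is a fibre of $S\to\PP^1$, then lines pull back to $\sigma+F$, and $K_S=-2\sigma-3F$.

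Let $V\subset P$ be the zero locus of
\[
q=sA(x_1,sw,tw,x_4)-tB(x_1,sw,tw,x_4),
\]
which is a quadratic form in $x_1,x_4,w$. Write $\pi\colon V\to S$ for the projection and $\Delta=\{\det q=0\}\subset S$ for the discriminant.

\begin{lm}\label{smooth}
The threefold $V$ is smooth, $q$ has rank at least $2$ at every point of $S$, and $\Delta$ is a smooth connected curve of class $5\sigma+8F$.
\end{lm}

\begin{proof}
Let $A$ and $B$ vary. Over any given point of $S\setminus\sigma$, the form $q$ runs through all ternary quadratic forms, since $B$ is arbitrary at a given $y$. Forms of rank at most $1$ have codimension $3>\dim S$. So over $S\setminus\sigma$ a general $q$ has rank at least $2$, and $V$ is smooth there by Bertini's theorem.

Over $\sigma$ we may put $s=1$, and
\[
q=a_{12}x_1w+a_{14}x_1x_4+a_{22}w^2+a_{24}wx_4+a_{44}x_4^2.
\]
This has rank at least $2$, as it contains $x_1w$ but not $x_1^2$. The only base points are at $w=x_4=0$, where $\partial q/\partial w=a_{12}x_1\neq0$. Hence $V$ is smooth everywhere.

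Analytically near a point of $\Delta$ we can write $q=u_1u_2+\delta u_3^2$, where $\delta$ is an equation of $\Delta$. Smoothness of $V$ at $u_1=u_2=0$ says that $d\delta\ne0$, so $\Delta$ is a smooth curve. The coefficients of $x_1^2$, $x_4^2$ and $w^2$ in $q$ have the classes of $tb_{11}$, $tb_{44}$ and $t^3b_{33}$, namely $\sigma$, $\sigma+4F$ and $3\sigma+4F$. The class of $\Delta$ is their sum $5\sigma+8F$. This is ample, so $\Delta$ is connected.
\end{proof}

\begin{lm}\label{pic}
We have $\Pic(V)\cong\Z^3$. In particular, $V/S$ is a Mori fibre space.
\end{lm}

\begin{proof}
Let $m$ be the discriminant of the binary form $q|_{w=0}=sA_0-tB_0$. It is a section of $\OO_S(2\sigma+4F)$. For general $y$ the forms $A_0$ and $B_0$ have no common zero, so $(B_0:A_0)$ is a double cover $\PP^1\to\PP^1$. On the corresponding fibre $F$, the quadratic form $m$ vanishes exactly at the two distinct branch points. Therefore $m$ is not a square on $S$.

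Suppose that $\pi^{-1}(\Delta)$ is reducible. Then $q$, and hence $q|_{w=0}$, is a product of linear forms over $\C(\Delta)$. So $m|_\Delta=r^2$ for a rational section $r$ of $\OO_\Delta(\sigma+2F)$, and $r$ is regular because $\Delta$ is smooth. Now $\sigma+2F-\Delta\sim2K_S$, and $H^1(S,2K_S)=0$ by Kodaira vanishing, as $-K_S$ is ample. Thus $r$ extends to $S$. The section $m-r^2$ has degree $2$ on $F$ and vanishes on $\Delta$, while $\Delta\cdot F=5$. Hence $m=r^2$ on $S$, a contradiction.

It follows that every prime divisor of $S$ pulls back to a prime divisor of $V$. Restriction to the generic fibre $V_\eta$ therefore gives an exact sequence
\[
0\longrightarrow\Pic(S)\longrightarrow\Pic(V)\longrightarrow\Pic(V_\eta)\longrightarrow0.
\]
Here $\Pic(S)\cong\Z^2$, and $\Pic(V_\eta)\cong\Z$ since $V_\eta$ is a smooth conic.
\end{proof}

\subsection{The link of type I}
Let $\widetilde X\to X$ be the blow up of $C$.

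\begin{prop}\label{linkI}
Part (1) of Theorem~\ref{main} holds. Moreover, $\widetilde X$ and $V$ differ by a flop over $\PP^1$, which gives a link of type I from $X/\PP^1$ to $V/S$.
\end{prop}

\begin{proof}
The blow up of $\F$ along $C$ is a $\PP^1$-bundle over $\G$, with fibre coordinates $(x_0:e)$. It maps to $\F$ by $(x_0:ex_1:\dots:ex_4)$. Since $df$ and $dg$ are independent along $C$, the equations of $\widetilde X$ are found by substituting in \eqref{eq} and dividing by $e$. On the other side, $P$ is defined by $sx_3=tx_2$ in a $\PP^1$-bundle over $\G$ with fibre coordinates $(s:t)$. So the two threefolds are given over $\G$ by
\[
\widetilde X\colon\ \Phi\begin{pmatrix}x_0\\e\end{pmatrix}=0,
\qquad\qquad
V\colon\ \begin{pmatrix}s&-t\end{pmatrix}\Phi=0.
\]
Both project onto $W$, isomorphically where $\Phi$ has rank $1$, and with fibre $\PP^1$ where $\Phi=0$. The latter locus is $\{x_2=x_3=A_0=B_0=0\}$. It is finite and nonempty, because the resultant of $A_0$ and $B_0$ is a nonzero sextic and $b_{11}\neq0$. Thus $\widetilde X$ and $V$ are isomorphic in codimension one, and
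\[
\Pic(X)\oplus\Z\cong\Pic(\widetilde X)\cong\Pic(V)\cong\Z^3.
\]
Hence $\Pic(X)\cong\Z^2$. The class $-K_X=M-2L$ is ample over $\PP^1$, and the generic fibre is a smooth intersection of two quadrics in $\PP^4$. This proves (1).

The hypersurface $W$ has isolated singularities, so it is normal and Gorenstein, and its two small resolutions are crepant. They have relative Picard number one, since $\rho(W)\geq2$. The transforms of the surface $\{x_2=x_3=0\}\subset W$ are $\{e=0\}\subset\widetilde X$ and $\{w=0\}\subset V$. They have degrees $1$ and $-1$, respectively, on the contracted lines. So $\widetilde X\dashrightarrow V$ is a flop. Together with $\widetilde X\to X$ and the ruling $S\to\PP^1$, it forms a link of type I.
\end{proof}

\subsection{The link of type IV}\label{typeIV}
Put $D_{-1}=L$ and $D_k=M-kL$ for $0\le k\le3$. The torus $(\C^*)^2$ acts on $\C^7$ according to the classes of the coordinates. For $0\le k\le 3$, let $\F_k$ be the quotient of the open set
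\[
(y_0,y_1,x_0,\dots,x_{k-1})\neq0,\qquad(x_k,\dots,x_4)\neq0.
\]
This is a projective simplicial toric variety, on which $D_{k-1}$ and $D_k$ are semiample and $D_{k-1}+D_k$ is ample \cite[Chapters 14--15]{CLS}. Let $X_k=\{f=g=0\}\subset\F_k$. Then $X_0=X$, and we set $Y=X_3$. All the $X_k$ share the open subset
\[
U=\{y\neq0,\ (x_3,x_4)\neq0\}.
\]
The map $(x_3:x_4)$ is a morphism $\F_3\to\PP^1$. After setting $x_3=1$ or $x_4=1$, the remaining $\C^*$ acts on $(y_0,y_1,x_0,x_1,x_2)$ with weights $(1,1,3,2,1)$.

\begin{lm}\label{terminal}
Each $X_k$ is a $\Q$-factorial terminal threefold with $\dim(X_k\setminus U)\le1$. Consequently $\rho(X_k)=2$ and $-K_{X_k}=D_2$.
\end{lm}

\begin{proof}
In each fibre of $X\to\PP^1$, the set $X\setminus U=\{x_3=x_4=0\}$ is the intersection of the smooth conic $x_0x_2+B(x_1,x_2,0,0)=0$ with the pair of lines $x_2(a_{12}x_1+a_{22}x_2)=0$. So $X\setminus U$ is a curve.

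The set $Y\setminus U=\{y=0\}$ has equations
\begin{equation}\label{y0}
x_0x_3+a_{12}x_1x_2=0,\qquad x_0x_2+b_{11}x_1^2=0.
\end{equation}
Their Jacobian matrix has rank $2$ along this set. Indeed, the minor for $x_2,x_3$ is $-x_0^2$. If $x_0=0$, then $x_1=0$ and $x_2\ne0$, and the minor for $x_0,x_1$ is $-a_{12}x_2^2$. Hence $Y\setminus U$ is a curve, and $Y$ is smooth of dimension three except at points with non-trivial stabiliser. Such a point has $y=x_2=0$, and then \eqref{y0} forces $x_1=x_3=0$. Near it we set $x_0=x_4=1$ and use \eqref{eq} to eliminate $x_2$ and $x_3$. The remaining coordinates $y_0,y_1,x_1$ exhibit the quotient singularity $\frac13(1,1,2)$, which is terminal and $\Q$-factorial.

Finally, a solution of $f=g=0$ with $y=0$ and $x_3=x_4=0$ satisfies $x_1=x_0x_2=0$, by \eqref{y0}. It has at most one nonzero coordinate, so it defines no point of any $X_k$. Therefore
\[
X_k=\{y\neq0\}\cup\{(x_3,x_4)\neq0\}.
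\]
The first set is an open subset of $X$ and the second is an open subset of $Y$. The lemma for $X_k$ thus follows from the two cases already treated.
\end{proof}

\begin{prop}\label{linkIV}
The morphism $(x_3:x_4)\colon Y\to\PP^1$ is a Mori fibre space whose generic fibre is a del Pezzo surface of degree $2$. The map $X\dashrightarrow Y$ is a link of type IV.
\end{prop}

\begin{proof}
The class $-K_Y=D_2$ restricts to $\OO(1)$ on the fibres, so $Y/\PP^1$ is a Mori fibre space by Lemma~\ref{terminal}. Where $x_3=1$, the equation $f=0$ eliminates $x_0$. A general fibre is therefore a smooth quartic $\{B=x_2A\}\subset\PP(1,1,2,1)$, that is, a del Pezzo surface of degree $2$.

For $k=0,1,2$, the class $D_k$ is semiample on $X_k$ and on $X_{k+1}$. It has the same section ring on both, so it contracts them onto the same normal variety. A contracted curve in $X_k$ is positive on $D_{k-1}$, hence on $L$. It is then negative on $D_3$, and lies in $\{x_3=x_4=0\}$. A contracted curve in $X_{k+1}$ is positive on $D_{k+1}$, hence negative on $L$, and lies in $\{y=0\}$. So all contracted curves miss $U$, and both contractions are small or trivial. As the Picard numbers are $2$ and $L$ changes sign, $X_k\dashrightarrow X_{k+1}$ is an isomorphism, an anti-flip, a flop or a flip. All the models are $\Q$-factorial and terminal by Lemma~\ref{terminal}.
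\end{proof}

The generic fibres of $X/\PP^1$, $Y/\PP^1$ and $V/S$ are a del Pezzo surface of degree $4$, a del Pezzo surface of degree $2$ and a conic. So no two of these Mori fibre spaces are square birational. This proves part (2) of Theorem~\ref{main} and the bound on the pliability.

\begin{rmk}
In our coordinates, the conic bundle over $\PP^2$ that is reached from $Y$ in \cite{Ahm17} is given by $(x_2:x_3y_0:x_3y_1)$. This is $\pi$ followed by the contraction of $\sigma$. Our three square birational classes are therefore the ones found there, and here both links start from $X$ itself.
\end{rmk}

\subsection{Nonrationality}
We use the classical Prym obstruction in the following form.

\begin{theorem}[Clemens--Griffiths, Mumford, Beauville]\label{prym}
Let $V\to S$ be a conic bundle from a smooth projective threefold to a smooth rational surface, with $\rho(V/S)=1$ and smooth connected discriminant $\Delta$. If $V$ is rational, then $\Delta$ has a morphism of degree at most $4$ onto $\PP^1$.
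\end{theorem}

This combines three results. The intermediate Jacobian of $V$ is, as a principally polarised abelian variety, the Prym variety of a connected \'etale double cover of $\Delta$ (\cite[Proposition~2.8]{beauville}, \cite{beltrametti}; see also \cite[\S2]{CPS}). If $V$ is rational, it is a product of Jacobians \cite[Corollary~3.26]{CG}. In that case $\Delta$ is hyperelliptic, trigonal, bielliptic or of genus at most $6$ \cite[\S7]{mumford}. Each of these curves has a pencil of degree at most $4$.

\begin{lm}
The threefold $V$, and hence $X$, is not rational.
\end{lm}

\begin{proof}
By Lemmas~\ref{smooth} and~\ref{pic}, Theorem~\ref{prym} applies to $V/S$. Suppose that $\Delta\to\PP^1$ has degree $d\leq4$. A general fibre $D$ consists of $d$ distinct points outside $\sigma$. By adjunction,
\[
K_\Delta=\big(3(\sigma+F)+2F\big)|_\Delta .
\]
Given $p\in D$, choose three lines of $\PP^2$ that miss $p$ and together contain the other points of $D$. Add two fibres $F$ that miss $p$. This gives a canonical divisor of $\Delta$ containing $D-p$ but not $p$. So $D$ imposes $d$ independent conditions on $|K_\Delta|$, and Riemann--Roch gives $h^0(\Delta,D)=1$. But $D$ moves in a pencil, a contradiction.
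\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
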